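\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Optimal Approximation of Beta-Laguerre Ensembles\\ by Beta-Hermite Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\lambda_1,\dots,\lambda_n$ follow the $\beta$-Laguerre ensemble with parameter $p$. Jiang and Li proved that an affine image of these points is close in total variation to the $\beta$-Hermite ensemble when $p\gg n^3$. We replace the affine map by an explicit nonlinear one and reach the same conclusion for all $p\gg n$ and every $\beta>0$. The distance equals $c_*n/p+O((n/p)^{3/2})$, where $c_*=1/(6\sqrt{2\pi e})$. Within this range, polynomials of degree $k$ suffice exactly when $p\gg n^{1+2/k}$, and the cube root exactly when $p\gg n^2$.

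We then show that neither the range nor the constant can be improved. As $n\to\infty$, the smallest distance attainable by a monotone change of variable is $(1+o(1))\,d(n/p)$, uniformly in $p\ge n$. Here $d(\gamma)$ is the distance between a log-correlated Gaussian field and an explicit reparametrization of it. It does not depend on $\beta$, is positive for $\gamma>0$, is asymptotic to $c_*\gamma$ at $0$, and equals $1$ only at $\gamma=1$.
\end{abstract}

\section{Introduction}

Many data sets record far more variables than observations. If $\mathbf X$ is an $n\times p$ Gaussian data matrix with $p$ much larger than $n$, each entry of the Wishart matrix $\mathbf W=\mathbf X\mathbf X^*$ is nearly normal, and one would like to treat $\mathbf W$ as a Gaussian matrix. An approximation in total variation justifies this for all statistics at once. In this paper we determine how large $p$ must be when the eigenvalues may first be put on a suitable scale.

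For $\beta>0$ and real $p\ge n$, the $\beta$-Laguerre ensemble is the random vector $\lambda=(\lambda_1,\dots,\lambda_n)$ in $(0,\infty)^n$ with density proportional to
\begin{equation}\label{lag}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^n\lambda_i^{\frac\beta2(p-n+1)-1}e^{-\lambda_i/2}.
\end{equation}
The $\beta$-Hermite ensemble is the random vector $\mu=(\mu_1,\dots,\mu_n)$ in $\R^n$ with density proportional to
\begin{equation}\label{her}
\prod_{i<j}|\mu_i-\mu_j|^\beta\prod_{i=1}^ne^{-\mu_i^2/2}.
\end{equation}
For $\beta=1,2,4$ these describe the eigenvalues of real, complex and quaternion Wishart matrices, and of the GOE, GUE and GSE. We write $\tv(\nu,\nu')=\sup_A|\nu(A)-\nu'(A)|$, and use the same symbol for the laws of random vectors. A function $T$ of one variable acts on vectors coordinatewise. The notation $a_n\gg b_n$ means $a_n/b_n\to\infty$.

Theorem 1 of Jiang and Li (2015) states that $\tv(T(\lambda),\mu)\to0$ if $p\gg n^3$, where
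\begin{equation}\label{JL}
T(t)=\sqrt{\frac p{2\beta}}\Big(\frac tp-\beta\Big).
\end{equation}
More is known for $\beta=1$. Bubeck, Ding, Eldan and R\'acz (2016) found the threshold $n^3$ independently and showed that it is sharp for this normalization. R\'acz and Richey (2019) computed the limiting distance when $p$ is of order $n^3$, and Meyer (2026) proved the non-asymptotic bound $C\sqrt{n^3/p}$. Below $n^3$, Ch\'etelat and Wells (2019) constructed for each $k\ge2$ a non-Gaussian matrix law that approximates $\mathbf W$ when $p\gg n^{1+2/k}$. They left open the regimes in which $p\gg n$ but $\log p/\log n\to1$.

We keep the Hermite ensemble as the target and change $T$. For every $\beta>0$ we prove the following.

(i) An explicit $T$ gives $\tv(T(\lambda),\mu)=O(n/p)$, with an explicit leading constant (Theorem \ref{main}).

(ii) For $p\gg n$, the best polynomial of degree $k$ has its threshold at $n^{1+2/k}$, and the cube root has its threshold at $n^2$. We compute the limiting distance in each critical window (Theorem \ref{poly} and Proposition \ref{cube}).

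(iii) We find the infimum of $\tv(T(\lambda),\mu)$ over all monotone $T$ up to a factor $1+o(1)$, uniformly in $p\ge n$ (Theorem \ref{best}). In particular $p\gg n$ is necessary, and the map in (i) is asymptotically optimal in that range.

Comparing two $\beta$-ensembles through the monotone map between their equilibrium measures is an idea of Shcherbina (2014) and of Bekerman, Figalli and Guionnet (2015), who used it to prove universality for a fixed potential. Shcherbina computes the density of the transformed ensemble and shows that it does not affect local statistics. Bekerman, Figalli and Guionnet obtain a small total variation error with a map of $\R^n$ in which each coordinate depends on all the eigenvalues. Our question is how much can be achieved by applying one function to each eigenvalue separately.

Section \ref{s2} states the approximation results and Section \ref{s3} the optimality results. They are proved in Sections \ref{s4} and \ref{s5}. The Appendix contains the calculations for the change of variable.

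\section{Convergence of Transformed Laguerre Ensembles to Hermite Ensembles}\label{s2}

Throughout the paper $\beta>0$ is fixed, $\lambda$ and $\mu$ are as in (\ref{lag}) and (\ref{her}), and
\[
a=\sqrt{n/p},\qquad u(w)=1+a^2+aw,\qquad \kappa=\frac2\beta-1,\qquad c_*=\frac1{6\sqrt{2\pi e}}.
\]
On $\{w:u(w)>0\}$ define
\begin{equation}\label{tau}
A_a(w)=\int_{-2}^w\frac{\sqrt{|t^2-4|}}{1+a^2+at}\,dt,\qquad \tau_a=A_0^{-1}\circ A_a .
\end{equation}
For $a<1$ the map $\tau_a$ is an increasing bijection onto $\R$. On $[-2,2]$ it matches the quantiles of the rescaled Marchenko--Pastur law with those of the semicircle law. Transformations of this type also occur in the asymptotics of Laguerre polynomials; see Temme (1990). For $t>0$ set
\begin{equation}\label{T}
T_{n,p}(t)=\sqrt{\frac{\beta n}2}\,\Big[\Big(1-\frac{\kappa a^2}{36n}\Big)\tau_a(w)+\frac{\kappa a}{3n}\Big],\qquad\text{where } t=\beta p\,u(w).
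\end{equation}

\begin{theorem}\label{main}
There is a constant $C$ depending only on $\beta$ such that, for all $n\ge1$ and $p>n$,
\[
\Big|\tv\big(T_{n,p}(\lambda),\mu\big)-c_*\frac np\Big|\le C\Big(\frac np\Big)^{3/2}.
\]
In particular, the distance tends to $0$ whenever $p/n\to\infty$.
\end{theorem}

The proof identifies the main error. Up to $O((n/p)^{3/2})$, the vector $T_{n,p}(\lambda)$ is a Hermite ensemble in which the variance of $\sum\mu_i$ has been divided by $1+n/(6p)$. For the classical values of $\beta$, the theorem is also a statement about matrices.

\begin{coro}\label{matrix}
Let $\beta\in\{1,2,4\}$ and let $p>n$ be an integer. Let $\mathbf W=\mathbf X\mathbf X^*$, where the $\beta np$ real components of the $n\times p$ matrix $\mathbf X$ are independent $N(0,1)$. Let $\mathbf H$ be the GOE, GUE or GSE matrix whose eigenvalues follow (\ref{her}). Then $\tv(T_{n,p}(\mathbf W),\mathbf H)=c_*n/p+O((n/p)^{3/2})$.
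\end{coro}

We next consider simpler transformations. Let $\Phi$ be the standard normal distribution function, and define $c_k$ by
\[
\sqrt{2(t-\log(1+t))}=\sum_{k\ge0}c_kt^{k+1}=t-\tfrac13t^2+\tfrac7{36}t^3-\cdots\qquad(t>0\text{ small}).
\]

\begin{theorem}\label{poly}
Fix $k\ge1$. Then $c_k\ne0$. If $n\to\infty$, $p\gg n$ and $n^{k+2}/p^k\to\rho\in[0,\infty]$, then
\[
\inf_{T}\tv(T(\lambda),\mu)\to2\Phi\Big(|c_k|\sqrt{\beta(k+2)\rho/8}\Big)-1,
\]
where the infimum runs over all real polynomials of degree at most $k$. For $k=1$ the limit is $2\Phi(\sqrt{\beta\rho/24})-1$, and the map (\ref{JL}) attains it.
\end{theorem}

For $\beta=1$ and the map (\ref{JL}), this limit is the one found by R\'acz and Richey (2019). The exponents $1+2/k$ are those of Ch\'etelat and Wells (2019).

\begin{prop}\label{cube}
Let
\[
T(t)=3\sqrt{\frac{\beta p}2}\,\Big[\Big(\frac t{\beta p}\Big)^{1/3}-1+\frac{n+\kappa}{9p}\Big].
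\]
If $n\to\infty$, $p\gg n$ and $n^2/p\to\rho\in[0,\infty]$, then $\tv(T(\lambda),\mu)\to2\Phi(\rho\sqrt{102\beta}/216)-1$.
\end{prop}

For $n=1$ this $T$ is the transformation of Wilson and Hilferty (1931) for a chi-square variable.

\section{The Best Monotone Change of Variable}\label{s3}

For $p\ge n$ put
\[
D(n,p)=\inf\big\{\tv(T(\lambda),\mu):\ T:(0,\infty)\to\R\text{ monotone}\big\}.
\]
The map $T$ may depend on $n,p,\beta$ in any way and need not be continuous.

For $\gamma\in[0,1]$ define an increasing bijection $\varphi_\gamma$ of $[0,\pi]$ and a kernel $\Gamma$ by
\[
\int_0^{\varphi_\gamma(\theta)}\frac{\sin^2t\,dt}{1+\gamma+2\sqrt\gamma\cos t}=\int_0^\theta\sin^2t\,dt,\qquad
\Gamma(\theta,\theta')=\log\left|\frac{\sin\frac12(\theta+\theta')}{\sin\frac12(\theta-\theta')}\right|.
\]
Let $\cG_\gamma$ be the law of the centered Gaussian family $\{H(F):F\in C_c^\infty(0,\pi)\}$ with
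\[
E\,H(F)H(G)=\iint F(\theta)G(\theta')\,\Gamma\big(\varphi_\gamma(\theta),\varphi_\gamma(\theta')\big)\,d\theta\,d\theta'.
\]
Thus $\cG_0$ is the law of the field $\sum_k\sqrt{2/k}\,\xi_k\sin k\theta$, with $\xi_k$ independent $N(0,1)$, and $\cG_\gamma$ is the law of its composition with $\varphi_\gamma$. Set
\[
d(\gamma)=\tv(\cG_\gamma,\cG_0).
\]

\begin{theorem}\label{best}
For every $\beta>0$,
\[
\lim_{n\to\infty}\ \sup_{p\ge n}\Big|\frac{D(n,p)}{d(n/p)}-1\Big|=0 .
\]
\end{theorem}

\begin{prop}\label{profile}
The function $d$ is continuous on $[0,1]$. It satisfies $d(\gamma)=c_*\gamma+O(\gamma^{3/2})$ as $\gamma\to0$, $0<d(\gamma)<1$ for $0<\gamma<1$, and $d(1)=1$.
\end{prop}

So, as $n\to\infty$, we have $D(n,p)\to0$ if and only if $p/n\to\infty$, and $D(n,p)\to1$ if and only if $p/n\to1$.

The main difficulty is the lower bound, because $T$ may oscillate on the scale of the eigenvalue spacing. We show that if $T$ keeps the distance away from $1$, then it can only shift smooth linear statistics by constants, relative to the quantile map. It therefore cannot repair their covariance. When $n/p\to0$ the distance is too small to be detected directly by limit theorems. There we iterate the map about $p/n$ times to magnify the discrepancy. Monotonicity is used in both steps, and we do not treat non-monotone maps other than the polynomials of Theorem \ref{poly}.

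\section{Proofs of Results in Section \ref{s2}}\label{s4}

We write $S_\#\nu$ for the image of a law $\nu$ under the coordinatewise action of $S$. Constants do not depend on $n$ or $a$ unless we say so.

Define $w_i$ by $\lambda_i=\beta p\,u(w_i)$. The law $Q_a$ of $w=(w_1,\dots,w_n)$ has density proportional to
\begin{equation}\label{Qa}
\prod_{i<j}|w_i-w_j|^\beta\prod_iu(w_i)^{\beta/2-1}e^{-\beta nV(w_i)/2},\qquad V'(w)=\frac{w+2a}{u(w)},
\end{equation}
on $\{u(w_i)>0\text{ for all }i\}$. For $a=0$ this formula gives the law $P:=Q_0$ of $\sqrt{2/(\beta n)}\,\mu$. Let $\sigma(dx)=\sqrt{4-x^2}\,dx/(2\pi)$ on $[-2,2]$. For $0\le a\le1$, the measure $\sigma_a=\sigma/u$ is the rescaled Marchenko--Pastur law, and
\begin{equation}\label{EL}
2\,\mathrm{p.v.}\!\int\frac{\sigma_a(dt)}{w-t}=V'(w),\qquad |w|<2.
\end{equation}
Under $Q_a$ we put $M=\sum_i\delta_{w_i}-n\sigma_a$, $M(f)=\int f\,dM$ and $w_*=\max_i|w_i|$.

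Let $e_k(2\cos\theta)=2\cos k\theta$ and $U_{k-1}(2\cos\theta)=\sin k\theta/\sin\theta$. The $U_k$ are monic and orthonormal for $\sigma$, and $e_k'=kU_{k-1}$. For a smooth $f$, equal to $f_0+\sum_{k\ge1}f_ke_k$ on $[-2,2]$, set
\begin{equation}\label{form}
\langle f,g\rangle=\sum_{k\ge1}kf_kg_k,\qquad
m(f)=\sum_{k\ge1}f_{2k}=\frac{f(2)+f(-2)}4-\frac1{2\pi}\int_0^\pi f(2\cos\theta)\,d\theta .
\end{equation}
Write $\psi[x,y]=(\psi(x)-\psi(y))/(x-y)$, with $\psi[x,x]=\psi'(x)$, and let
$\Xi\psi(x)=x\psi(x)-2\int\psi[x,t]\,\sigma(dt)$. The classical identity $\Xi U_{k-1}=e_k$ gives
\begin{equation}\label{Xi}
\langle\Xi\psi,f\rangle=\int\psi f'\,d\sigma,\qquad m(\Xi\psi)=\int\psi'\,d\sigma .
\end{equation}
For $\psi=\sum_{k\ge1}\psi_kU_{k-1}$ we put $\|\psi\|_*^2=\frac\beta2\langle\Xi\psi,\Xi\psi\rangle=\frac\beta2\sum_kk\psi_k^2$.

The first three lemmas are versions of known results. We prove them because we need uniformity in $a\in[0,1]$. The arguments follow Silverstein (1985), Bourgade, Mody and Pain (2022), and Johansson (1998), respectively. For the third, see also Dumitriu and Edelman (2006).

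\begin{lemma}\label{tail}
For $0\le a\le1$ and $t>0$, $Q_a(w_*>2+4t+t^2)\le4ne^{-\beta nt^2/8}$. In particular $E[n^2w_*^3;\,w_*>3]\le C$.
\end{lemma}

\pf{Proof} Let $a>0$. By Dumitriu and Edelman (2002), the $\sqrt{\lambda_i}$ can be realized as the singular values of a bidiagonal matrix with independent entries, namely $\chi_{\beta(p-i+1)}$ on the diagonal and $\chi_{\beta(n-i)}$ below it. Let $\mathbf B_0$ be obtained by replacing each $\chi_k$ by $\sqrt k$. Then $\|\mathbf B_0\|\le\sqrt\beta(\sqrt p+\sqrt n)$, and for every unit vector $y$,
\[
y^{\top}\mathbf B_0y\ge\sqrt\beta\,\min_i\big(\sqrt{p-i+1}-\sqrt{n-i+1}\big)=\sqrt\beta(\sqrt p-\sqrt n).
\]
Chernoff's bound gives $\Pr(|\chi_k-\sqrt k|>s)\le2e^{-s^2/2}$ for all $k>0$. Take $2s=t\sqrt{\beta n}$. Outside an event of the stated probability, the matrix is within $2s$ of $\mathbf B_0$ in norm, so $|\sqrt{u(w_i)}-1|\le a(1+t)$ for all $i$. This gives $-2-2t\le w_i\le2+4t+t^2$. The case $a=0$ follows by letting $p\to\infty$ with $n$ fixed. \done

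Let $\psi$ be smooth with compact support, or let $\psi(w)=\psi_z(w):=1/(z-w)$ with $z\notin\R$. Put $v=u\psi$. Integration by parts in (\ref{Qa}) gives, for bounded smooth $F$ with bounded gradient,
\begin{equation}\label{ibp}
E[\cS(\psi)F]=-E\sum_iv(w_i)\,\partial_iF,
\end{equation}
where
\begin{equation}\label{score}
\cS(\psi)=\frac\beta2\sum_{i,j}v[w_i,w_j]-\frac{\beta n}2\sum_i(w_i+2a)\psi(w_i)+\Big(1-\frac\beta2\Big)\sum_iu(w_i)\psi'(w_i).
\end{equation}
There are no boundary terms, since $v(w_i)$ times the density vanishes where $u(w_i)=0$ or $w_i=w_j$. Substitute $\sum\delta_{w_i}=n\sigma_a+M$. The terms of order $n^2$ cancel by (\ref{EL}), and $v[w,t]=u(t)\psi[w,t]+a\psi(w)$. Hence
\begin{equation}\label{score2}
\cS(\psi)=-\frac{\beta n}2M(\Xi\psi)+\frac\beta2\iint v[w,t]\,dM\,dM+\Big(1-\frac\beta2\Big)\big(n\,m(\Xi\psi)+M(u\psi')\big).
\end{equation}

\begin{lemma}\label{fluct}
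The following hold under $Q_a$, uniformly in $n\ge1$ and $0\le a\le1$.

(a) There is a random variable $W$ with $EW^2\le C$ such that, on $\{w_*\le3\}$, for all smooth $f$ and $K$,
\[
|M(f)|\le W\|f\|_{C^5[-3,3]},\qquad\Big|\iint K\,dM\,dM\Big|\le W^2\|K\|_{C^{10}([-3,3]^2)}.
\]

(b) For every compact interval $I\subset(-2,2)$ and $\epsilon>0$ there is $L$ such that each interval $J\subset I$ of length at least $L/n$ satisfies $Q_a\big(|M(J)|\ge\epsilon n\sigma_a(J)\big)\le\epsilon$.
\end{lemma}

\pf{Proof} Let $|z|\le10$ and $\eta=\operatorname{Im}z>0$. Put
\[
s=\frac1n\sum_i\frac{u(w_i)}{z-w_i}=\frac{u(z)}n\sum_i\frac1{z-w_i}-a,\qquad R=s^2-zs+1 .
\]
For $\psi=\psi_z$ we have $v[w,t]=u(z)\psi_z(w)\psi_z(t)$, so (\ref{score}) becomes
\[
u(z)\cS(\psi_z)=\frac{\beta n^2}2R+\Big(1-\frac\beta2\Big)u(z)\sum_i\frac{u(w_i)}{(z-w_i)^2}.
\]
We also have
\[
\sum_i\frac{u(w_i)}{|z-w_i|^2}=\frac{n|\operatorname{Im}s|}\eta,\qquad
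|\partial_iR|\le\frac{C(1+|s|)}{n|z-w_i|^2},\qquad |s|\le C(1+|R|^{1/2}).
\]
Take $F=\overline R$ in (\ref{ibp}) and let $r=(E|R|^2)^{1/2}$. We obtain
\[
r^2\le C\,\frac{r+r^{3/2}}{n\eta}+C\,\frac{1+r}{(n\eta)^2},\qquad\text{and so}\qquad r\le\frac C{n\eta}+\frac C{(n\eta)^2}.
\]
Let $s_0=\int\psi_z\,d\sigma$. Then $R=(s-s_0)(s+s_0-z)$. Since $s$ and $s_0$ lie in the lower half-plane, $|s+s_0-z|\ge\eta+|\operatorname{Im}s_0|$. Moreover $M(\psi_z)=n(s-s_0)/u(z)$, and $|u(z)|\ge\eta/20$, as one sees by treating $a\le1/20$ and $a>1/20$ separately. Thus $\|M(\psi_z)\|_{L^2}\le C\eta^{-4}$. If $\operatorname{Re}z$ lies in a compact set $I'\subset(-2,2)$, then $|u(z)|$ and $|\operatorname{Im}s_0|$ are bounded below, so
\begin{equation}\label{bulk}
\|M(\psi_z)\|_{L^2}\le C_{I'}\big(\eta^{-1}+n^{-1}\eta^{-2}\big).
\end{equation}

Fix a smooth cutoff $\chi$, supported in $[-1,1]$ and equal to $1$ near $0$. For $f\in C^5_c(\R)$ and $\ell>0$ put $\tilde f(x+iy)=\chi(y/\ell)\sum_{k\le4}f^{(k)}(x)(iy)^k/k!$. The Helffer--Sj\"ostrand formula states that
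\[
M(f)=-\frac1\pi\int\bar\partial\tilde f(z)\,M(\psi_z)\,dx\,dy .
\]
For (a), extend $f$ from $[-3,3]$ to a function supported in $[-4,4]$ with comparable norm, and take $\ell=1$. Then $|\bar\partial\tilde f|\le C\|f\|_{C^5}y^4$, so we may take $W=C\int_{[-4,4]\times[-1,1]}y^4|M(\psi_z)|\,dx\,dy$. The bound for $K$ follows by using the first bound in each variable.

For (b), take $\ell=|J|\ge1/n$. Choose smooth $f_-\le1_J\le f_+$, supported in a fixed $I'$ and in an interval of length $2\ell$, with $\int(f_+-f_-)\,d\sigma_a\le\epsilon\sigma_a(J)/2$ and $|f_\pm^{(k)}|\le C_{I,\epsilon}\ell^{-k}$ for $k\le5$. Then $|\bar\partial\tilde f_\pm|\le C_{I,\epsilon}y^4\ell^{-5}$, and (\ref{bulk}) gives $\|M(f_\pm)\|_{L^2}\le C_{I,\epsilon}$. Since $n\sigma_a(J)\ge L/C_I$, Chebyshev's inequality finishes the proof. \done

\begin{lemma}\label{clt}
Let $n\to\infty$ and let $a=a_n\in[0,1]$ be arbitrary. Under $Q_a$, the variables $M(f)$, $f$ smooth, converge jointly in law to a Gaussian family $\cZ(f)$ with mean $\kappa\,m(f)$ and covariance $\frac2\beta\langle f,g\rangle$.
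\end{lemma}

\pf{Proof} By linearity and Lemmas \ref{tail} and \ref{fluct}(a), it suffices to treat one polynomial. Up to a constant, a polynomial agrees on $[-3,3]$ with $f=\Xi\psi$ for some $\psi\in C_c^\infty(\R)$. By (\ref{score2}), (\ref{Xi}) and the same two lemmas,
\[
\frac{\cS(\psi)}n=-\frac\beta2\big(M(f)-\kappa m(f)\big)+o(1),\qquad\frac1n\sum_iv(w_i)f'(w_i)=\langle f,f\rangle+o(1)
\]
in $L^1$. Take $F=e^{itM(f)}$ in (\ref{ibp}). The function $g_n(t)=EF$ then satisfies
\[
g_n'(t)=\Big(i\kappa m(f)-\frac2\beta\langle f,f\rangle t\Big)g_n(t)+o(1)
\]
locally uniformly in $t$. Integrating gives the claim. \done

Write $\zeta_a=\tau_a^{-1}$. The next lemma is proved in the Appendix.

\begin{lemma}\label{map}
(a) The map $\tau_a$ fixes $\pm2$ and carries $\sigma_a$ to $\sigma$. As a function of $(a,w)$ it is real analytic on $\{|a|<1,\ u(w)>0\}$ and smooth on $[0,1]\times(-2,2)$, with $\tau_a'>0$ on both sets.

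(b) The coefficient $\tau^{(k)}(w)$ of $a^k$ in $\tau_a(w)$ is a polynomial of degree $k+1$ with leading coefficient $c_k\ne0$. In particular
\begin{align}
\tau_a(w)&=w-\tfrac13a(w^2-4)+\tfrac7{36}a^2w(w^2-4)+O(a^3),\label{tauexp}\\
\zeta_a(x)&=x+\tfrac13a(x^2-4)+\tfrac1{36}a^2x(x^2-4)+O(a^3).\label{zetaexp}
\end{align}

(c) There is $c>0$ such that, for small $a$ and $|x|\le c/a$, the remainder in (\ref{zetaexp}) is $O(a^3(1+|x|)^4)$ and its derivative is $O(a^3(1+|x|)^3)$.
\end{lemma}

The following is the computation of Shcherbina (2014), applied to (\ref{Qa}).

\begin{lemma}\label{density}
For $0<a<1$, the density of $(\tau_a)_\#Q_a$ with respect to $P$ is proportional to $e^{G}$, where, with $M=\sum\delta_{x_i}-n\sigma$,
\[
G=\frac\beta2\iint K\,dM\,dM+\Big(1-\frac\beta2\Big)M(\Lambda),\qquad K(x,y)=\log\zeta_a[x,y],\qquad\Lambda=\log\frac{\zeta_a'}{u\circ\zeta_a}.
\]
\end{lemma}

\pf{Proof} By a change of variables, the logarithm of the density is a constant plus
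\[
\frac\beta2\sum_{i,j}K(x_i,x_j)+\Big(1-\frac\beta2\Big)\sum_i\Lambda(x_i)-\frac{\beta n}2\sum_i\Big(V(\zeta_a(x_i))-\frac{x_i^2}2\Big).
\]
Since $\zeta_a$ carries $\sigma$ to $\sigma_a$, integrating (\ref{EL}) for $\sigma_a$ and for $\sigma$ gives
\[
2\int K(x,y)\,\sigma(dy)=V(\zeta_a(x))-x^2/2+\text{const}
\]
on $[-2,2]$. Both sides are real analytic, so this holds on $\R$. Now substitute $\sum\delta_{x_i}=n\sigma+M$. \done

\pf{Proof of Theorem \ref{main}} We may assume that $a$ is small. Put $r=1-\kappa a^2/(36n)$ and $b=\kappa a/(3n)$. Let $P'$ be the image of $P$ under $w\mapsto(w-b)/r$, and let $Q'=(\tau_a)_\#Q_a$. The distance in the theorem is $\tv(Q',P')$.

The Vandermonde factor is invariant under translations. Hence $Z'=\sqrt{\beta/2}\sum_i(rx_i+b)$ is exactly $N(0,1)$ under $P'$. Define a probability measure by
\[
dP''=(1+a^2/6)^{1/2}e^{-a^2Z'^2/12}\,dP'.
\]
Since $E|1-Z'^2|=4/\sqrt{2\pi e}$, we have $\tv(P'',P')=c_*a^2+O(a^4)$. It remains to prove
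\begin{equation}\label{goal}
\tv(Q',P'')\le Ca^3 .
\end{equation}

By Lemma \ref{map}, for $|x|,|y|\le c/a$ with $c$ small,
\begin{align*}
K(x,y)&=k(x)+k(y)-\tfrac1{12}a^2xy+O\big(a^3(1+|x|+|y|)^3\big),\\
\Lambda(x)&=-\tfrac13ax+\tfrac1{36}a^2(x^2+8)+O\big(a^3(1+|x|)^3\big),
\end{align*}
where $k(x)=ax/3-a^2(x^2+2)/36$. The terms $k(x)+k(y)$ do not contribute to $G$, because $M$ has total mass zero. The term $-a^2xy/12$ contributes $-\beta a^2M(x)^2/24$. This is the main part of $-a^2Z'^2/12=-\beta a^2(rM(x)+nb)^2/24$. Finally, $r$ and $b$ were chosen so that
\[
-\frac{\beta n}4\big((rx+b)^2-x^2\big)=\Big(1-\frac\beta2\Big)\Big(-\frac{ax}3+\frac{a^2x^2}{36}\Big)+\text{const}+O\big(a^3(1+x^2)\big).
\]
It follows from Lemma \ref{density} that $dQ'/dP''=c'e^{\mathcal R}$ for a normalizing constant $c'$, where
\[
\mathcal R=\iint\tilde K\,dM\,dM+M(\tilde\Lambda).
\]
Here $\tilde K$ and $\tilde\Lambda$ are $O(a^3(1+|x|+|y|)^3)$ for $|x|,|y|\le c/a$. By joint analyticity, their $C^{10}$ norms on $[-4,4]^2$ and $[-4,4]$ are $O(a^3)$.

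A sample from $Q'$ is $\tau_a(w)$ with $w\sim Q_a$, and a sample from $P'$ is $(w-b)/r$ with $w\sim Q_0$. In either case apply Lemmas \ref{tail} and \ref{fluct} to $w$. In the second case note that the affine map changes $n\int f\,d\sigma$ by at most $C\|f\|_{C^1[-4,4]}$. We find
\[
|\mathcal R|\le Ca^3(1+W^2)\ \text{ if }w_*\le3,\qquad|\mathcal R|\le Ca^3n^2w_*^3\ \text{ if }3<w_*\le\frac c{3a},
\]
while $w_*>c/(3a)$ has probability at most $Ca^3$. So $E\min(|\mathcal R|,1)\le Ca^3$ under $Q'$ and under $P'$. The same holds under $P''$, since $P''\le2P'$.

The event $\Omega=\{|\mathcal R|\le1\}$ therefore has probability $1-O(a^3)$ under $Q'$ and $P''$, and $\int_\Omega|e^{\mathcal R}-1|\,dP''\le Ca^3$. From $Q'(\Omega)=c'\int_\Omega e^{\mathcal R}dP''$ we get $c'=1+O(a^3)$, and (\ref{goal}) follows. \done

\pf{Proof of Corollary \ref{matrix}} Both matrices are invariant under orthogonal, unitary or symplectic conjugation. So each is obtained from its eigenvalues by conjugating with an independent Haar matrix. The distance between the matrices thus equals the distance between their spectra. \done

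The remaining proofs need two more lemmas. The first is a form of Le Cam's lemmas. Convergence of $M$ always means joint convergence of finitely many $M(f)$.

\begin{lemma}\label{lecam}
Let $\nu_n$ be probability measures with $d\nu_n/dP=e^{G_n}/z_n$. Suppose that $(G_n,M)$ converges in law under $P$ to $(G_\infty,\cZ)$, and that $G_n$ is tight under $\nu_n$. Then $z_n\to Ee^{G_\infty}<\infty$. Consequently the densities are uniformly integrable, and the law of $M$ under $\nu_n$ converges to the law of $\cZ$ weighted by $e^{G_\infty}/Ee^{G_\infty}$.
\end{lemma}

\pf{Proof} Let $0\le\chi\le1$ be continuous with compact support. Then $z_nE_{\nu_n}\chi(G_n)\to E[e^{G_\infty}\chi(G_\infty)]$. As $\chi\uparrow1$, tightness gives $E_{\nu_n}\chi(G_n)\to1$ uniformly in $n$. This proves the first claim. Nonnegative variables of mean one whose limit in law has mean one are uniformly integrable, which gives the rest. \done

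\begin{lemma}\label{near}
Let $n\to\infty$.

(a) Let $\psi_n\to\psi$ in $C^\infty$, with supports in $[-3,3]$, and let $P_n=((\id+\psi_n/n)^{-1})_\#P$. Then Lemma \ref{lecam} applies to $P_n$, with $G_n=-\frac\beta2M(\Xi\psi)+o(1)$ in probability. The resulting weight lowers the mean of $\cZ(f)$ by $\int\psi f'\,d\sigma$ and leaves the covariance unchanged.

(b) Let $S_n$ be Borel maps with $S_n=\id+\epsilon_n\psi_n$ on $[-3,3]$, where $\psi_n\to\psi$ in $C^\infty[-3,3]$, $0<\epsilon_n\to0$ and $n\epsilon_n\to c\in[0,\infty]$. If $c=\infty$, assume $\|\psi\|_*>0$. Then $\tv((S_n)_\#P,P)\to2\Phi(c\|\psi\|_*/2)-1$.
\end{lemma}

\pf{Proof} (a) A change of variables and Taylor's formula give
\[
\log\frac{dP_n}{dP}=\frac{\cS(\psi_n)}n-\frac\beta4\Big(\frac1{n^2}\sum_{i,j}\psi_n[x_i,x_j]^2+\frac1n\sum_i\psi_n(x_i)^2\Big)+O\Big(\frac1n\Big).
\]
By (\ref{score2}) and Lemmas \ref{tail} and \ref{fluct}(a), this is a constant plus $-\frac\beta2M(\Xi\psi)+o(1)$ in $P$-probability. The map $(\id+\psi_n/n)^{-1}$ has bounded derivatives and changes $n\int f\,d\sigma$ by $O(\|f\|_{C^1})$. So the same bounds hold under $P_n$, with $W$ replaced by $C(1+W)$, and $G_n$ is tight under $P_n$. The last sentence is the Gaussian shift formula together with (\ref{Xi}).

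(b) By Lemma \ref{tail} we may multiply $\psi_n$ by a cutoff that is supported in $[-3,3]$ and equals $1$ on $[-5/2,5/2]$. If $c<\infty$, part (a) shows that the limit is $\frac12E|e^{t\xi-t^2/2}-1|=2\Phi(t/2)-1$, where $\xi\sim N(0,1)$ and $t=c\|\psi\|_*$. If $c=\infty$, take $f=\Xi\psi$ and $X\sim P$. The statistic $M(f)$ is tight at $X$. At $S_n(X)$ it equals $M(f\circ S_n)+n\epsilon_n(\langle f,f\rangle+o(1))$, which tends to infinity in probability. \done

\pf{Proof of Theorem \ref{poly}} Theorem \ref{main} and Lemma \ref{near}(b) with $c=0$ show that $\tv((\tau_a)_\#Q_a,P)\to0$. Write a given map as $T(\beta p\,u(w))=\sqrt{\beta n/2}\;t_n(w)$. Then
\begin{equation}\label{reduce}
\tv(T(\lambda),\mu)=\tv\big((t_n\circ\zeta_a)_\#P,P\big)+o(1).
\end{equation}

Let $t_n$ have degree at most $k$. For the lower bound we may pass to a subsequence along which the distance stays away from $1$. The empirical measure of $t_n(w)$ is then close to $\sigma$ with probability bounded below, while that of $w$ tends to $\sigma$ in probability. The coefficients of $t_n$ must be bounded, since otherwise almost all the points $t_n(w_i)$ would escape to infinity along a subsequence. Any limit $t$ of $t_n$ carries $\sigma$ to $\sigma$. As $\sigma$ has a bounded density, $t'$ has no zero in $(-2,2)$, and so $t=\pm\id$. By the symmetry of $P$ we may assume $t_n\to\id$.

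By Lemma \ref{map}(b), $t_n=\sum_{j<k}a^j\tau^{(j)}+q_n$, where $q_n\to0$ has degree at most $k$. Hence
\[
t_n\circ\zeta_a-\id=(q_n-a^k\tau^{(k)})\circ\zeta_a+O(a^{k+1})\qquad\text{in }C^\infty[-3,3].
\]
The coefficient of $U_{k+1}$ in $q_n-a^k\tau^{(k)}$ is $-a^kc_k$, so
\[
\epsilon_n:=\|q_n-a^k\tau^{(k)}\|_*\ge a^k|c_k|\sqrt{\beta(k+2)/2}.
\]
Equality holds for $q_n=a^k(\tau^{(k)}-c_kU_{k+1})$. Along a further subsequence, $n\epsilon_n$ converges in $[0,\infty]$, and $(t_n\circ\zeta_a-\id)/\epsilon_n$ converges to a polynomial $\psi$ with $\|\psi\|_*=1$. Since $na^k\to\sqrt\rho$, Lemma \ref{near}(b) gives the lower bound, and the case of equality gives the upper bound.

The map (\ref{JL}) corresponds to $t_n(w)=w+a$. By (\ref{zetaexp}), $t_n\circ\zeta_a=\id+aU_2/3+O(a^2)$. Now apply Lemma \ref{near}(b) with $\|U_2/3\|_*^2=\beta/6$. \done

\pf{Proof of Proposition \ref{cube}} Here $t_n=\frac3a(u^{1/3}-1)+\frac a3+\frac{\kappa a}{3n}$. By Lemma \ref{near}(b), dropping the last term changes the distance by $o(1)$. By (\ref{zetaexp}),
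\[
u(\zeta_a(x))=1+ax+\tfrac13a^2(x^2-1)+\tfrac1{36}a^3x(x^2-4)+O(a^4).
\]
It follows that
\[
\frac3a\big(u(\zeta_a(x))^{1/3}-1\big)+\frac a3=x+a^2\psi(x)+O(a^3),\qquad\psi=\frac{12x-x^3}{108}=\frac{10U_1-U_3}{108}.
\]
We have $\|\psi\|_*^2=102\beta/108^2$ and $na^2\to\rho$. The result follows from (\ref{reduce}) and Lemma \ref{near}(b). \done

\section{Proofs of Results in Section \ref{s3}}\label{s5}

Subsection \ref{s51} shows that monotone maps can only translate linear statistics. Subsection \ref{s52} finds the limit of $D(n,p)$ when $n/p$ converges. Subsection \ref{s53} gives the sharper estimate needed when $n/p\to0$. Since $P$ is symmetric, it suffices to consider nondecreasing maps. Let $\cD$ be the space of smooth $f:\R\to\R$ such that $f'$ has compact support in $(-2,2)$.

\subsection{Monotone Maps and Linear Statistics}\label{s51}

Let $X\sim P$ have order statistics $X_{(1)}<\dots<X_{(n)}$. Their joint density is $e^{-\mathcal H}$ on a convex set, and the Hessian of $\mathcal H$ is at least $\beta n/2$ times the identity. We use four known facts.

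(F1) For Lipschitz $g$, $\Var\sum_ig(X_i)\le\frac2\beta\|g'\|_\infty^2$. This follows from the variance inequality of Brascamp and Lieb (1976).

(F2) Marginals of log-concave functions are log-concave (Pr\'ekopa, 1973).

(F3) For distinct $s,t\in(0,1)$, the pair $(X_{(\lceil sn\rceil)},X_{(\lceil tn\rceil)})$ converges in law to two independent standard normals after an affine normalization of each coordinate (Bourgade, Mody and Pain, 2022, Corollary 1.9).

(F4) If log-concave densities on $\R^k$ converge in law to a density, then they converge in total variation (Cule and Samworth, 2010, Proposition 2).

\begin{lemma}\label{lln}
As $n\to\infty$, $\sup_h\Var\big(\frac1n\sum_ih(X_i)\big)\to0$, where the supremum is over all Borel functions with $|h|\le1$.
\end{lemma}

\pf{Proof} By (F2) and (F4), the convergence in (F3) holds in total variation. Hence for $s\ne t$ the covariance of $h(X_{(\lceil sn\rceil)})$ and $h(X_{(\lceil tn\rceil)})$ tends to $0$ uniformly in $h$. The variance in the lemma is the integral of this covariance over $(s,t)\in(0,1)^2$. Apply bounded convergence. \done

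Call a sequence of random vectors $Y\in\R^n$ \emph{regular} if its empirical measure converges weakly to $\sigma$ in probability, and if $\sum\delta_{Y_i}-n\sigma$ satisfies Lemma \ref{fluct}(b) with $\sigma$ in place of $\sigma_a$. The sequence $X$ is regular.

\begin{lemma}\label{rigid}
Let $X\sim P$ and a regular $Y$ be defined on a common probability space. Let $S=S_n:\R\to\R$ be deterministic and nondecreasing, with $\Pr(Y=S(X))\ge\delta>0$. Then, for every $f\in\cD$,
\[
\Var\sum_i\big(f(S(X_i))-f(X_i)\big)\to0 .
\]
\end{lemma}

\pf{Proof} On the event $\Omega=\{Y=S(X)\}$ we have, for every $x$,
\[
\#\{i:Y_i<S(x)\}\le\#\{i:X_i\le x\}\le\#\{i:Y_i\le S(x)\}.
\]
Both empirical distribution functions converge uniformly to that of $\sigma$, in probability. Since $\Pr(\Omega)\ge\delta$, it follows that $S\to\id$ uniformly on compact subsets of $(-2,2)$.

Fix a compact interval $I\subset(-2,2)$ whose interior contains the support of $f'$. Fix $\epsilon<\min(\delta/2,1/10)$. Take $L$ from the regularity of $X$ and $Y$, for this $\epsilon$ and a slightly larger interval, and put $\ell=2L/n$. We claim that for large $n$
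\begin{equation}\label{incr}
|S(x+\ell)-S(x)-\ell|\le5\epsilon\ell\qquad\text{for all }x\in I.
\end{equation}
Let $J=[x,x+\ell]$, and suppose that $S(x+\ell)-S(x)>(1+5\epsilon)\ell$. On $\Omega$, the interval $J'=(S(x),S(x)+(1+5\epsilon)\ell)$ contains at most as many $Y_i$ as $J$ contains $X_i$. With probability at least $1-2\epsilon>1-\delta$, these counts lie within factors $1\pm\epsilon$ of $n\sigma(J')$ and $n\sigma(J)$. This event meets $\Omega$, so $(1-\epsilon)\sigma(J')\le(1+\epsilon)\sigma(J)$. But $\sigma(J')/\sigma(J)\to1+5\epsilon$ uniformly in $x$, a contradiction. If instead $S(x+\ell)-S(x)<(1-5\epsilon)\ell$, then on $\Omega$ the interval $[S(x),S(x)+(1-5\epsilon)\ell]$ contains at least as many $Y_i$ as $J$ contains $X_i$. This is contradictory in the same way, and (\ref{incr}) is proved.

Put $g=f\circ S-f$. For large $n$ it vanishes outside a fixed compact subset of the interior of $I$. By (\ref{incr}), the convergence $S\to\id$ and monotonicity, for large $n$ and all $x$,
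\[
|g(x+\ell)-g(x)|\le6\epsilon\|f'\|_\infty\ell,\qquad\sup_{0\le t\le\ell}|g(x+t)-g(x)|\le3\|f'\|_\infty\ell .
\]
So $\bar g(x)=\ell^{-1}\int_0^\ell g(x+t)\,dt$ has Lipschitz constant at most $6\epsilon\|f'\|_\infty$, and $|g-\bar g|\le6L\|f'\|_\infty/n$. Apply (F1) to $\bar g$ and Lemma \ref{lln} to $n(g-\bar g)$. We obtain $\limsup\Var\sum g(X_i)\le C\epsilon^2\|f'\|_\infty^2$, and $\epsilon$ is arbitrary. \done

\subsection{Proof of Proposition \ref{profile}}\label{s52}

By definition, $\zeta_{\sqrt\gamma}(2\cos\theta)=2\cos\varphi_\gamma(\theta)$. Also $\Gamma(\theta,\theta')=2\sum_kk^{-1}\sin k\theta\sin k\theta'$. Let $F$ and $G$ be the $\theta$-derivatives of $f(2\cos\theta)$ and $g(2\cos\theta)$. Integrating by parts in the Fourier coefficients in (\ref{form}) gives
\begin{equation}\label{cov}
\langle f\circ\tau_{\sqrt\gamma},\,g\circ\tau_{\sqrt\gamma}\rangle=\frac1{2\pi^2}\iint F(\theta)G(\theta')\,\Gamma\big(\varphi_\gamma(\theta),\varphi_\gamma(\theta')\big)\,d\theta\,d\theta'.
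\end{equation}
Thus $d(\gamma)$ is the distance between the centered Gaussian families indexed by $\cD$ with covariances
\begin{equation}\label{two}
\tfrac2\beta\langle f\circ\tau_{\sqrt\gamma},\,g\circ\tau_{\sqrt\gamma}\rangle\qquad\text{and}\qquad\tfrac2\beta\langle f,g\rangle .
\end{equation}
For $\gamma<1$, both variances are at most $C_\gamma\|F\|_{L^2}^2$. Every smooth $f$ can then be approximated from $\cD$ under both laws simultaneously. So for $\gamma<1$ the distance is unchanged if we index the families by all smooth $f$.

\begin{lemma}\label{lower}
If $n\to\infty$ and $n/p\to\gamma\in[0,1]$, then $\liminf D(n,p)\ge d(\gamma)$.
\end{lemma}

\pf{Proof} Let $t_n$ be nondecreasing maps, written in the variable $w$. Couple $w\sim Q_a$ and $X\sim P$ so that $\Omega=\{X=t_n(w)\}$ has probability $1-\tv((t_n)_\#Q_a,P)$. Suppose $\Pr(\Omega)\to\delta>0$ along a subsequence. We must show that $\delta\le1-d(\gamma)$.

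Extend $\tau_a$ from $[-2,2]$ by the constants $\pm2$, and call the result $\hat\tau_a$. By Lemmas \ref{fluct} and \ref{map}(a), $Y=\hat\tau_a(w)$ is regular. Define the nondecreasing map
\[
S(x)=\hat\tau_a\Big(\sup\big(\{-2\}\cup\{y\in(-2,2):t_n(y)\le x\}\big)\Big).
\]
Almost surely no $X_i$ is among the countably many values that $t_n$ takes more than once. Hence $Y=S(X)$ almost surely on $\Omega$.

Take $f^1,\dots,f^k\in\cD$ with linearly independent derivatives. Let $B_n$ be the vector with coordinates $\sum_if^j(Y_i)-n\int f^jd\sigma$, and let $B_n'$ be the same vector for $X$. By Lemmas \ref{fluct}(a), \ref{clt} and \ref{map}(a), they converge in law to nondegenerate Gaussian vectors with the covariances (\ref{two}). By Lemma \ref{rigid}, on $\Omega$ we have $B_n=B_n'+b_n+\epsilon_n$, where $b_n$ is deterministic and $\epsilon_n\to0$ in probability. Tightness forces $b_n$ to be bounded.

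Pass to a subsequential limit in law of the pair $(B_n,B_n'+b_n+\epsilon_n)$. The diagonal is closed, so the two components of the limit agree with probability at least $\delta$. Let $q$ and $q'$ be the centered Gaussian densities with the two covariances. Then, for some $b\in\R^k$,
\[
\delta\le\int\min\big(q(y),q'(y-b)\big)\,dy .
\]
The right side is even in $b$, and it is log-concave in $b$ by (F2). So it is largest at $b=0$, and $\delta\le1-\tv(q,q')$. The supremum of $\tv(q,q')$ over finite families in $\cD$ is $d(\gamma)$. \done

For the upper bound we correct the quantile map at order $1/n$, in the spirit of Bekerman, Figalli and Guionnet (2015), so that the means agree.

\begin{lemma}\label{upper}
If $n\to\infty$ and $n/p\to\gamma\in(0,1)$, then $\limsup D(n,p)\le d(\gamma)<1$.
\end{lemma}

\pf{Proof} Write $\varphi=\varphi_\gamma$, $\tau=\tau_{\sqrt\gamma}$ and $\zeta=\tau^{-1}$. For $x=2\cos\theta$ set
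\[
\psi(x)=\kappa\,\frac{\varphi(\theta)-\theta}{2\sin\theta}.
\]
This function is smooth on $[-2,2]$. Indeed, $\tan\frac\varphi2=h(x)\tan\frac\theta2$, where $h=\big(\frac{(2-\zeta)(2+x)}{(2+\zeta)(2-x)}\big)^{1/2}$ is positive and analytic. So $\tan\frac{\varphi-\theta}2$ is $\sin\theta$ times an analytic function of $x$, and the arctangent is odd. Extend $\psi$ smoothly with support in $[-3,3]$. By (\ref{form}) and an integration by parts,
\begin{equation}\label{means}
\kappa m(f)-\kappa m(f\circ\tau)=\frac\kappa{2\pi}\int_0^\pi f(2\cos\theta)\big(\varphi'(\theta)-1\big)\,d\theta=\int\psi f'\,d\sigma .
\end{equation}

For large $n$ the map $(\id+\psi/n)\circ\tau_a$ is increasing. Hence $D(n,p)\le\tv(Q',P_n)$, where $Q'=(\tau_a)_\#Q_a$ and $P_n$ is as in Lemma \ref{near}(a).

Let $G$ be as in Lemma \ref{density}. It is tight under $Q'$ by Lemmas \ref{tail} and \ref{fluct}(a), applied after cutting off $\tau_a$ outside a small neighbourhood of $[-2,2]$. Under $P$ it converges in law, jointly with $M$, to a function of $\cZ$. To see this, note that $K$ and $\Lambda$ converge in $C^\infty$ as $a\to\sqrt\gamma$. Approximate their limits by polynomials in $C^{10}$, and use Lemmas \ref{fluct}(a) and \ref{clt}.

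So Lemma \ref{lecam} applies to both $Q'$ and $P_n$. Their densities with respect to $P$ are uniformly integrable and converge jointly in law to positive functions $L_1,L_2$ of $\cZ$. Therefore
\[
\tv(Q',P_n)\to\tfrac12E|L_1-L_2|<1 .
\]
The limit is the distance between the laws of $\cZ$ weighted by $L_1$ and by $L_2$, which are the limit laws of $M$ under $Q'$ and $P_n$. By Lemmas \ref{clt} and \ref{near}(a), these are Gaussian with the covariances (\ref{two}). Their means are $\kappa m(f\circ\tau)$ and $\kappa m(f)-\int\psi f'd\sigma$, which agree by (\ref{means}). So the limit equals $d(\gamma)$. \done

\pf{Proof of Proposition \ref{profile}} We first show that $d(1)=1$. The function $\pi-\varphi_1(\pi-t)$ is analytic at $0$ and equals $t^3/3+O(t^5)$. Also $\Gamma(\pi-t,\pi-t')=\Gamma(t,t')$. Fix a nonzero smooth $F\ge0$ supported in $[1,2]$, and let $F_\epsilon(\theta)=\epsilon^{-1}F((\pi-\theta)/\epsilon)$. As $\epsilon\to0$, the variances of $H(F_\epsilon)$ under $\cG_0$ and $\cG_1$ tend to
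\[
v_0=\iint F(t)F(t')\log\Big|\frac{t+t'}{t-t'}\Big|\,dt\,dt',\qquad
v_1=\iint F(t)F(t')\log\Big|\frac{t^3+t'^3}{t^3-t'^3}\Big|\,dt\,dt'.
\]
The second kernel is strictly smaller, so $v_1<v_0$. Under both laws, the covariance of $H(F_\epsilon)$ and $H(F_{\epsilon'})$ tends to $0$ as $\epsilon'\to0$ with $\epsilon$ fixed. If $\epsilon_j\to0$ fast enough, then $k^{-1}\sum_{j\le k}H(F_{\epsilon_j})^2$ converges in $L^2$ to $v_0$ under $\cG_0$ and to $v_1$ under $\cG_1$. Hence $d(1)=1$.

Together with Theorem \ref{main} and Lemmas \ref{lower} and \ref{upper}, this proves
\begin{equation}\label{limit}
D(n,p)\to d(\gamma)\qquad\text{whenever }n\to\infty\text{ and }n/p\to\gamma\in[0,1].
\end{equation}
Suppose $0<\gamma_j\to\gamma$. Choose $n_j\ge j$ with $|D(n_j,n_j/\gamma_j)-d(\gamma_j)|\le1/j$. Then (\ref{limit}) gives $d(\gamma_j)\to d(\gamma)$, so $d$ is continuous.

Suppose that $d(\gamma)=0$ for some $\gamma\in(0,1)$. Then $\varphi_\gamma$ preserves the kernel
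\[
\Gamma(\theta,\theta')=\log\left|\frac{\tan(\theta/2)+\tan(\theta'/2)}{\tan(\theta/2)-\tan(\theta'/2)}\right|,
\]
so $\tan(\varphi_\gamma/2)$ is a constant multiple of $\tan(\theta/2)$. This makes $\zeta_{\sqrt\gamma}$ a M\"obius map. It is analytic on $\R$ and fixes $\pm2$, so it is the identity. That contradicts $\sigma_{\sqrt\gamma}\ne\sigma$.

Finally, Theorem \ref{main} and (\ref{limit}) give $d(\gamma)\le c_*\gamma+C\gamma^{3/2}$. For the reverse bound use the single coordinate $f(x)=x$ in (\ref{two}), with $a=\sqrt\gamma$. We have $\langle f,f\rangle=1$. By (\ref{tauexp}) and $w(w^2-4)=e_3-e_1$,
\[
\langle\tau_a,\tau_a\rangle=(1-\tfrac7{36}a^2)^2+2(\tfrac13a)^2+O(a^3)=1-\gamma/6+O(\gamma^{3/2}).
\]
Since $\tv(N(0,1-\epsilon),N(0,1))=\epsilon/\sqrt{2\pi e}+O(\epsilon^2)$, we get $d(\gamma)\ge c_*\gamma-C\gamma^{3/2}$. \done

\subsection{Proof of Theorem \ref{best}}\label{s53}

It suffices to consider sequences along which $n\to\infty$ and $a^2=n/p$ converges. If the limit is positive, use (\ref{limit}) and Proposition \ref{profile}. If $a\to0$, then $d(a^2)\sim c_*a^2$, and Theorem \ref{main} gives $D(n,p)\le(c_*+o(1))a^2$. We prove the matching lower bound.

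Let $\tilde Q$ be the law of $\sqrt{2/(\beta n)}\,T_{n,p}(\lambda)$, and let $E$ denote expectation under $P$. By (\ref{goal}),
\begin{equation}\label{lin}
E\Big|\frac{d\tilde Q}{dP}-1-a^2h\Big|\le Ca^3,\qquad h=\frac{1-Z^2}{12},\quad Z=\sqrt{\frac\beta2}\sum_ix_i .
\end{equation}
For large $n$, $T_{n,p}$ is an increasing bijection of $(0,\infty)$ onto $\R$, so every nondecreasing map factors through it. It is therefore enough to prove the following: if $S=S_n:\R\to\R$ is nondecreasing and
\begin{equation}\label{hyp}
\tv(S_\#\tilde Q,P)\le ca^2
\end{equation}
along a subsequence, for a constant $c$, then $c\ge c_*$.

By (\ref{lin}) and (\ref{hyp}), $\tv(S_\#P,P)\le C_1a^2$. Fix $0<\delta<1/(2C_1)$ and put $N=\lfloor\delta/a^2\rfloor$. By the triangle inequality, the iterates $S^j$ satisfy
\begin{equation}\label{iter}
\tv(S^j_\#P,P)\le C_1\delta<\tfrac12,\qquad 0\le j\le N.
\end{equation}
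Fix an odd $f\in\cD$ with $\langle f,f\rangle=1$, and let $Z_f=\sqrt{\beta/2}\sum_if(x_i)$. By Lemma \ref{clt}, $(Z,Z_f)$ converges in law to a Gaussian pair $(\xi,\xi')$ of standard normals with correlation $\langle\id,f\rangle$.

For any sequence $j=j_n\le N$, (\ref{iter}) provides $X,Y\sim P$ with $\Pr(Y=S^j(X))\ge1/2$. So Lemma \ref{rigid} applies to $S^j$. As the sequence is arbitrary, there are constants $b_j=b_{j,n}$ with
\[
\max_{j\le N}E\,(Z_f\circ S^j-Z_f-b_j)^2\to0 .
\]
Comparing the laws of $Z_f\circ S^j$ and $Z_f$ by means of (\ref{iter}) gives $\limsup\max_{j\le N}|b_j|\le C\delta$.

Let $0\le\chi\le1$ be smooth and even with compact support, and put $\chi_j=\chi(Z_f\circ S^j)$. Test (\ref{hyp}) against $\chi_j$ and use (\ref{lin}). Since $\chi_j\circ S=\chi_{j+1}$, we get
\[
E\chi_{j+1}-E\chi_j+a^2E[h\chi_{j+1}]\le ca^2+Ca^3 .
\]
Summing over $0\le j<N$ gives
\begin{equation}\label{tele}
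E\chi_N-E\chi_0+a^2\sum_{j=1}^NE[h\chi_j]\le c\delta+C\delta a .
\end{equation}
The function $b\mapsto E\chi(\xi'+b)$ is smooth and even, so $|E\chi_N-E\chi_0|\le C_\chi\delta^2+o(1)$. Also, since $Z$ is exactly standard normal, uniformly in $j\le N$,
\[
E[h\chi_j]\ge\tfrac1{12}E[(1-\xi^2)\chi(\xi')]-C_\chi\delta-o(1).
\]
In (\ref{tele}) let $n\to\infty$, divide by $\delta$, and let $\delta\to0$. This yields
\[
c\ge\tfrac1{12}E[(1-\xi^2)\chi(\xi')].
\]
By the approximation noted after (\ref{two}), we may choose $f$ with $\langle\id,f\rangle$ arbitrarily close to $1$. Then let $\chi$ increase to the indicator of $(-1,1)$. We conclude that
\[
c\ge\tfrac1{12}E\big[(1-\xi^2);\,|\xi|<1\big]=\frac1{6\sqrt{2\pi e}}=c_* .
\]
The proof is complete. \done

\section{Appendix}

\pf{Proof of Lemma \ref{map}} We use (\ref{tau}) for negative $a$ as well. For $|a|\le1$ we have $A_a(2)=2\pi$, because $\sigma_a$ is a probability measure. It follows that $\tau_a$ fixes $\pm2$ and carries $\sigma_a$ to $\sigma$, and that $\tau_{-a}(w)=-\tau_a(-w)$.

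(a) Away from $w=\pm2$ the claims follow from the inverse function theorem. To include $a=1$, write $A_a(w)=2\pi-\int_w^2\sqrt{4-t^2}\,dt/u(t)$. Near $w=2$,
\[
A_a(w)-2\pi=\operatorname{sgn}(w-2)\,|w-2|^{3/2}\int_0^1\frac{\sqrt{s(4+s(w-2))}}{u(2+s(w-2))}\,ds .
\]
The integral is positive and analytic in $(a,w)$. So $\tilde A_a(w)=\operatorname{sgn}(w-2)|A_a(w)-2\pi|^{2/3}$ is analytic with positive derivative at $2$, and $\tau_a=\tilde A_0^{-1}\circ\tilde A_a$. The point $-2$ is handled by symmetry.

(b) Differentiating (\ref{tau}) gives
\begin{equation}\label{ode}
\tau_a'^{\,2}\,(4-\tau_a^2)\,u^2=4-w^2 .
\end{equation}
Let $\mathcal Lg=(4-w^2)g'-wg=\sqrt{4-w^2}\,\big(\sqrt{4-w^2}\,g\big)'$. If $g$ is smooth on $[-2,2]$ and $\mathcal Lg$ is constant, then $g=0$. Indeed, integrating $\mathcal Lg/\sqrt{4-w^2}$ over $[-2,2]$ shows that the constant is zero, and then $\sqrt{4-w^2}\,g$ is constant and vanishes at $\pm2$.

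We have $\tau^{(0)}=\id$. Suppose that $\tau^{(j)}$ is a polynomial of degree at most $j+1$ for $j<k$. The coefficient of $a^k$ in (\ref{ode}) shows that $\mathcal L\tau^{(k)}$ is a polynomial of degree at most $k+2$. The operator $\mathcal L$ raises degrees by exactly one. So there is a polynomial $q$ of degree at most $k+1$ with $\mathcal L(\tau^{(k)}-q)$ constant, and hence $\tau^{(k)}=q$.

The same argument shows that (\ref{ode}) determines the coefficients uniquely. For the expansion (\ref{tauexp}) one computes
\[
\tau_a'\sqrt{(4-\tau_a^2)/(4-w^2)}=1-aw+a^2(w^2-1)+O(a^3)=1/u+O(a^3).
\]
This verifies (\ref{tauexp}), and (\ref{zetaexp}) follows by inversion.

Let $\hat c_k$ be the coefficient of $w^{k+1}$ in $\tau^{(k)}$, and form the formal series $y(t)=\sum\hat c_kt^{k+1}$. The terms $a^kw^{k+2}$ in (\ref{ode}) give $y'^2y^2(1+t)^2=t^2$. So $y^2=2(t-\log(1+t))$ and $\hat c_k=c_k$. Now
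\[
\sum_{k\ge0}c_k(-t)^k=F(t)^{1/2},\qquad F(t)=\sum_{k\ge0}\frac{2t^k}{k+2}.
\]
A theorem of Kaluza (1928) states that if a power series $F$ has $F(0)=1$ and positive log-convex coefficients, then $B=1-1/F$ has nonnegative coefficients. This applies here, and $B(t)=2t/3+\cdots$. So all coefficients of $F^{1/2}=(1-B)^{-1/2}$ are positive, and $c_k\ne0$.

(c) For $|x|\le3$ use (a). By symmetry it remains to treat a point $x_0\ge3$, with $a$ of either sign. Put $\epsilon=1/x_0$, $\alpha=ax_0$ and $\omega(y)=\zeta_a(x_0y)/x_0$. For $y$ near $1$,
\[
\int_{2\epsilon}^y\sqrt{t^2-4\epsilon^2}\,dt=\int_{2\epsilon}^{\omega}\frac{\sqrt{t^2-4\epsilon^2}}{1+\epsilon^2\alpha^2+\alpha t}\,dt .
\]
In a fixed neighbourhood of $(\alpha,y,\omega)=(0,1,1)$, each derivative of the two sides in these variables is bounded uniformly in $\epsilon\in(0,1/3]$. The $\omega$-derivative of the right side is uniformly bounded below. By the implicit function theorem, $\partial_\alpha^3\omega$ and $\partial_\alpha^3\partial_y\omega$ are uniformly bounded at $y=1$ for $|\alpha|\le c$. Taylor's formula in $\alpha$ then bounds the remainder in (\ref{zetaexp}) at $x_0$ by $Cx_0|\alpha|^3$, and its derivative by $C|\alpha|^3$. \done

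\section*{References}
\begingroup\small
\newcommand{\rf}{\par\noindent\hangindent 20pt}

\rf Bekerman, F., Figalli, A. and Guionnet, A. (2015). Transport maps for $\beta$-matrix models and universality. \emph{Comm. Math. Phys.} 338. arXiv:1311.2315.

\rf Bourgade, P., Mody, K. and Pain, M. (2022). Optimal local law and central limit theorem for $\beta$-ensembles. \emph{Comm. Math. Phys.} 390. arXiv:2103.06841.

\rf Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22.

\rf Bubeck, S., Ding, J., Eldan, R. and R\'acz, M. Z. (2016). Testing for high-dimensional geometry in random graphs. \emph{Random Structures Algorithms} 49.

\rf Ch\'etelat, D. and Wells, M. T. (2019). The middle-scale asymptotics of Wishart matrices. \emph{Ann. Statist.} 47. arXiv:1705.03510.

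\rf Cule, M. and Samworth, R. (2010). Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. \emph{Electron. J. Stat.} 4. arXiv:0908.4400.

\rf Dumitriu, I. and Edelman, A. (2002). Matrix models for beta ensembles. \emph{J. Math. Phys.} 43.

\rf Dumitriu, I. and Edelman, A. (2006). Global spectrum fluctuations for the $\beta$-Hermite and $\beta$-Laguerre ensembles via matrix models. \emph{J. Math. Phys.} 47.

\rf Jiang, T. and Li, D. (2015). Approximation of rectangular beta-Laguerre ensembles and large deviations. \emph{J. Theoret. Probab.} 28. arXiv:1309.3882.

\rf Johansson, K. (1998). On fluctuations of eigenvalues of random Hermitian matrices. \emph{Duke Math. J.} 91.

\rf Kaluza, T. (1928). \"Uber die Koeffizienten reziproker Potenzreihen. \emph{Math. Z.} 28.

\rf Meyer, R. A. (2026). A non-asymptotic bound on the TV distance between a Wishart matrix and an appropriately scaled GOE matrix. arXiv:2606.16018.

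\rf Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34.

\rf R\'acz, M. Z. and Richey, J. (2019). A smooth transition from Wishart to GOE. \emph{J. Theoret. Probab.} 32. arXiv:1611.05838.

\rf Shcherbina, M. (2014). Change of variables as a method to study general $\beta$-models: bulk universality. \emph{J. Math. Phys.} 55. arXiv:1310.7835.

\rf Silverstein, J. W. (1985). The smallest eigenvalue of a large dimensional Wishart matrix. \emph{Ann. Probab.} 13.

\rf Temme, N. M. (1990). Asymptotic estimates for Laguerre polynomials. \emph{Z. Angew. Math. Phys.} 41.

\rf Wilson, E. B. and Hilferty, M. M. (1931). The distribution of chi-square. \emph{Proc. Natl. Acad. Sci. USA} 17.
\par\endgroup

\end{document}
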